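\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gi}{\mathfrak i}
\newcommand{\gh}{\mathfrak h}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\sB}{\mathcal B}
\newcommand{\bO}{\mathbf O}
\newcommand{\uN}{\underline{\mathcal N}}
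\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title{Minimal reduction type in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Yun's minimal reduction problem for every split reductive group over every complete discrete valuation ring with algebraically closed residue field. Each topologically nilpotent element, regular semisimple or not, has a unique minimal nilpotent piece among its reductions. We determine exactly when the minimal orbit is always unique: it is so for all groups in good residue characteristic, and it fails for an explicit list of groups in residue characteristics $2$ and $3$. For classical groups in good characteristic, we compute the Jordan type of this orbit from the characteristic polynomial.
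\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over $\ZZ$ with Lie algebra $\g$. Choose a split maximal torus and a Borel subgroup $T\subset B$, with root system $\Phi$ and Weyl group $W$. We write $\uN$ for the set of nilpotent orbits of $\g(\CC)$, ordered by closure. Let $\sO$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $F$, and algebraically closed residue field $k$ of characteristic $p\ge0$. Mixed characteristic is allowed.

\subsection{The minimal reduction problem}

Let $X$ be one of $\g$, $\g^*$ and $G$, with the action of $G$ by conjugation. For $X=G$ the word ``nilpotent'' will mean unipotent, and for $X=\g^*$ it will mean vanishing on a Borel subalgebra.

\begin{definition}[Minimal reduction]
A \emph{reduction} of $\gamma\in X(F)$ is the image in $X(k)$ of a $G(F)$-conjugate of $\gamma$ that lies in $X(\sO)$. We call $\gamma$ \emph{topologically nilpotent} if it has a nilpotent reduction. Among the $G(k)$-orbits of its nilpotent reductions, those minimal for the closure order form the set $\RT_{\min}(\gamma)$.
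\end{definition}

Yun \cite{Yun21} introduced this notion for $X=\g$ and $\sO=\CC\ps t$, and used it to prove that the Kazhdan--Lusztig map of \cite{KL88} is injective. He showed that $\RT_{\min}(\gamma)$ has one element when $\gamma$ is generic among the topologically nilpotent elements of a Cartan subalgebra, and he predicted that genericity is unnecessary.

\begin{conjecture}[Yun {\cite[Conjecture 1.15]{Yun21}}]\label{conj}
If $\gamma\in\g(\CC\ls t)$ is topologically nilpotent and regular semisimple, then $\RT_{\min}(\gamma)$ has exactly one element.
\end{conjecture}

Types A, C and $G_2$ were treated in \cite{Yun21}. Wang, Wen and Wen \cite{WWW26} proved the conjecture for all classical groups and computed the orbit from the characteristic polynomial. For homogeneous elements the question is tied to the isoclinic Deligne--Simpson problem, studied by Jakob and Yun \cite{JY23} and, for exceptional groups, by Kamgarpour and Whitbread \cite{KW26}. These are all results over $\CC$.

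\subsection{Main results}

We answer the question over an arbitrary $\sO$. In small characteristic there can be more nilpotent orbits than over $\CC$, and the statement that holds without exception concerns Lusztig's pieces.

For $\bO\in\uN$, let $\Phi_\bO$ be the set of roots on which the dominant Dynkin cocharacter of $\bO$ is at least $2$. Let $X_\bO\subset X$ be the sum of the corresponding weight spaces or, if $X=G$, the product of the corresponding root subgroups. It is $B$-stable and defined over $\ZZ$. Hence
\[
X_{\le\bO}:=G(k)\cdot X_\bO(k)
\]
is closed and irreducible. For $X=\g$ and $k=\CC$ it equals $\overline\bO$. Following \cite{Lus05,CP13}, the \emph{piece} of $\bO$ is what remains of $X_{\le\bO}$ after removing every $X_{\le\bO'}$ properly contained in it. Put
\[
\Sigma(\gamma):=\{\bO\in\uN\mid \gamma\text{ has a reduction in }X_{\le\bO}\}.
\]

\begin{theorem}\label{thm:pieces}
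Let $G$, $\sO$ and $X\in\{\g,\g^*,G\}$ be arbitrary, and let $\gamma\in X(F)$ be topologically nilpotent. There is an orbit $\bO_\gamma\in\uN$ such that
\[
\Sigma(\gamma)=\{\bO\in\uN\mid \bO\ge\bO_\gamma\}.
\]
The piece of $\bO_\gamma$ contains a reduction of $\gamma$, and it lies in the closure of every piece that contains one.
\end{theorem}

There is no assumption of regularity, semisimplicity or tameness on $\gamma$. For orbits, the answer depends on $p$. Call the pair $(G,p)$ \emph{anomalous} if $G$ has a simple factor in the following list:
\begin{equation}\label{eq:list}
\begin{aligned}
p=2:&\quad B_n,\ C_n\ (n\ge2),\quad D_n\ (n\ge6),\quad F_4,\ E_7,\ E_8;\\
p=3:&\quad G_2,\ E_8.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:orbits}
\begin{enumerate}
\item Suppose $(G,p)$ is not anomalous, for instance that $p$ is zero or good. Then $\RT_{\min}(\gamma)$ is a single orbit for every topologically nilpotent $\gamma$ in $\g(F)$ or in $G(F)$.
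\item Suppose $(G,p)$ is anomalous. Then $\RT_{\min}(\gamma)$ has at least two elements for some topologically nilpotent $\gamma\in\g(F)$. This $\gamma$ can be taken regular semisimple whenever $\g(F)$ has regular semisimple elements.
\end{enumerate}
\end{theorem}

The explicit part of the theorem of \cite{WWW26} extends as well.

\begin{theorem}\label{thm:classical}
Let $G$ be $\mathrm{GL}_N$, $\mathrm{Sp}_N$ or $\mathrm{SO}_N$, with $p\ne2$ in the last two cases. Let $\gamma\in\g(F)$ be topologically nilpotent and regular semisimple. The Jordan type of $\RT_{\min}(\gamma)$ is the least partition compatible with the characteristic polynomial of $\gamma$, in the sense of Definition~\ref{def:compatible}.
\end{theorem}

Here is the idea behind Theorem~\ref{thm:pieces}. Any \emph{two} reductions of $\gamma$ are seen in one apartment, so they lift together to residue characteristic zero. There we find a reduction below both, and we specialize it back. We lift along a surjection $V_0\ps t\to\sO$ of the kind used for local models by Pappas and Zhu \cite{PZ13}. The specialization is an elementary analogue of the degeneration of the $B_{\mathrm{dR}}$-Grassmannian to the Witt vector Grassmannian \cite{SW20}.

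This argument takes Conjecture~\ref{conj} as its input. We quote \cite{Yun21,WWW26} for the classical types and $G_2$. Those papers leave out $F_4$, $E_6$, $E_7$ and $E_8$, so we include a proof for these types. It rests on Yun's generic theorem, on Chua's work \cite{Chu24,Chu25}, and on dimension counts that go back to Steinberg \cite{Ste76} and to Finkelberg, Kazhdan and Varshavsky \cite{FKV20}.

We claim no explicit recipe for $\bO_\gamma$ in exceptional types, and Theorem~\ref{thm:orbits}(2) is asserted only for $X=\g$.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} states the results we quote and proves a lemma on small nilpotent orbits. Section~\ref{sec:complex} deals with $\CC\ps t$. Section~\ref{sec:general} passes to an arbitrary $\sO$ and proves Theorems~\ref{thm:pieces}, \ref{thm:orbits}(1) and~\ref{thm:classical}. Section~\ref{sec:fail} contains the counterexamples.

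\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item The action of $g$ on $\gamma$ is written $g\cdot\gamma$, and $e_\alpha$ denotes a Chevalley generator of $\g_\alpha$.
\item For a complex nilpotent orbit $\bO$, we write $b(\bO)$ for the dimension of its Springer fiber. Its Springer representation $E_\bO$ is normalized so that $E_0$ is the sign character.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

\subsection{Nilpotent orbits and pieces}\label{sub:pieces}

By Clarke and Premet \cite{CP13}, the pieces are the Hesselink strata. In particular they partition the nilpotent elements of $X(k)$ into $|\uN|$ sets, and the piece of $\bO$ has dimension $\dim\bO$.

We use the following consequences of the classification of orbits for $X=\g$ and $X=G$; see \cite{Hes79,Spa82,LS12}.
\begin{itemize}
\item The nilpotent orbits are finite in number, so in $\g$ they are stable under scaling. Central isogenies do not change their poset.
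\item If $(G,p)$ is not anomalous, there are $|\uN|$ orbits. Hence every piece is an orbit.
\item For $E_8$ and $p=3$, the Lie algebra has $|\uN|+1$ orbits. The regular nilpotent element of a Levi subalgebra of type $A_7$ has an orbit of dimension $216$, whereas over $\CC$ the dimension is $218$.
\end{itemize}

\subsection{Subsets of the arc space}\label{sub:arcs}

Here $\sO=\CC\ps t$. Let $\chi:\g\to\gc=\gt/W$ be the adjoint quotient and $\Delta$ the discriminant. Let $L^\heartsuit\gc$ be the set of $a\in\gc(\sO)$ with $a(0)=0$ and $\Delta(a)\ne0$. The fiber of $\chi$ over such an $a$ is one $G(F)$-orbit \cite[\S2.1]{WWW26}. On each open set $\val\Delta\le m$, the subsets considered below come from constructible subsets of a finite jet space. Closures and codimensions are computed there, as in \cite[\S\S4--5]{Yun21}.

For a parahoric subgroup $P$, let $\gp^+$ be the pronilpotent radical of its Lie algebra $\gp$. For a nilpotent orbit $A\subset\gp/\gp^+$, put
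\[
Y(P,A):=\chi(\overline A+\gp^+)\cap L^\heartsuit\gc,\qquad Y_\bO:=Y(G(\sO),\bO).
\]
Thus, when $\chi(\gamma)\in L^\heartsuit\gc$, we have $\bO\in\Sigma(\gamma)$ if and only if $\chi(\gamma)\in Y_\bO$. We quote five results.

\begin{enumerate}
\item[(F1)] \cite{KL88,Bez96,GKM09} The set $L^\heartsuit\gc$ is partitioned into irreducible root valuation strata, finitely many for each value of $\val\Delta$. Over a stratum $S$, the centralizer of $\gamma$ has a fixed type, a conjugacy class $[w]$ of $W$. The affine Springer fiber $\Fl_\gamma$ in the affine flag variety has dimension
\[
\delta_S=\tfrac12\bigl(\val\Delta(\gamma)-\codim\gt^w\bigr).
\]
We have $\codim S\ge\delta_S$ in $L^\heartsuit\gc$. Equality holds for exactly one stratum of each type, the \emph{shallow} one. We denote its closure in $L^\heartsuit\gc$ by $Y_{[w]}$.

\item[(F2)] \cite[Corollary 7.4.4]{BKV22} The restriction of $\chi$ to an Iwahori subalgebra is flat. Hence a subset of codimension $c$ in $L^\heartsuit\gc$ has preimage of codimension at least $c$ in the pronilpotent radical.

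\item[(F3)] \cite[Theorem 6.1]{Yun21}, \cite[Lemma 16, Proposition 18]{Chu25} We have $Y(P,A)=Y_{[w]}$, where $[w]=\mathrm{KL}_P(A)$ is the type of a generic element of $A+\gp^+$. In particular $Y(P,A)$ is closed.

\item[(F4)] \cite[Theorem 1.11]{Yun21} On a dense open set of shallow elements of type $[w]$, the set $\RT_{\min}$ consists of one orbit $\bO_{[w]}$. Since $Y_\bO$ is closed, it follows that $Y_{[w]}\subset Y_\bO$ if and only if $\bO_{[w]}\le\bO$.

\item[(F5)] \cite[Theorem 14]{Chu24} Let $P$ be a parahoric subgroup for the Langlands dual group $G^\vee$, and let $A$ be special. The truncated induction $j_{W_P}^WE_A$ equals $E_\bO$ for some $\bO\in\uN$, and $\mathrm{KL}_P(A)=\mathrm{KL}_{G(\sO)}(\bO)$.
\end{enumerate}

An invariant form identifies the spaces $\gc$ of $G$ and $G^\vee$. It matches the sets $Y_{[w]}$, which depend only on the action of $W$ on $\gt$. In the situation of (F5) we therefore have
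\begin{equation}\label{eq:dual}
Y_\bO=Y(P,A).
\end{equation}

\subsection{Small orbits}

Let $L$ be a complex reductive group with Lie algebra $\gl$.

\begin{definition}
A nilpotent orbit $A\subset\gl$ is \emph{small} if $A=0$, or if $\gl$ is simply laced and $(\ad e)^3=0$ for $e\in A$.
\end{definition}

Orbits in the closure of a small orbit are small. The nonzero small orbits in type D have partitions $[2^{2m},1,\dots,1]$ or $[3,1,\dots,1]$. In type E they are $A_1$, $2A_1$ and the orbit $(3A_1)''$ of $E_7$. Hence all small orbits are special.

\begin{lemma}\label{lem:small}
Let $A$ be small and let $Q\subset L$ be parabolic, with Lie algebra $\gq=\gm\oplus\gu$. Let $x\in\gm$, with adjoint orbit $A_\gm$ in $\gm$. Every irreducible component of $A\cap(x+\gu)$ has dimension at least $\frac12(\dim A-\dim A_\gm)$.
\end{lemma}

\begin{proof}
We may assume $A\neq0$. Let $Z=A\cap(x+\gu)$ with its reduced structure, let $e\in Z$, and put $D=[\gl,e]\cap\gu$. The annihilator of $D$ under an invariant form is $\gl_e+\gq$, so $\dim D=\dim A-\dim[\gq,e]$. The projection $[\gq,e]\to[\gm,x]$ has kernel inside $D$, so $\dim[\gq,e]\le\dim A_\gm+\dim D$. Together these give
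\[
2\dim D\ge\dim A-\dim A_\gm.
\]
It remains to show that $D\subset T_eZ$, for we may then take $e$ to be a smooth point of $Z$ on a given component. This inclusion is unaffected by conjugating $e$ by $Q$.

Let $Q'$ be the Jacobson--Morozov parabolic of $e$. Choose a maximal torus in $Q\cap Q'$, and a Borel subgroup $B'\subset Q$ and a Levi factor $L'\subset Q'$ that both contain it. The Jacobson--Morozov grading stops in degree $2$. So its degree $2$ part, which contains $e$, is an abelian ideal for the Borel subgroup $(B'\cap L')R_u(Q')$, and $R_u(Q')$ acts trivially on it. By Panyushev \cite{Pan17}, every Borel orbit in an abelian ideal contains a sum of root vectors for strongly orthogonal roots. After conjugating by $B'\cap L'\subset Q$, we may therefore assume
\[
e=\sum_{\beta\in\Psi}e_\beta,\qquad \Psi\text{ strongly orthogonal}.
\]

The element $\sum_\Psi\beta^\vee$ is neutral for $e$, so its eigenvalues are at most $2$. Applying the reflections $s_\beta$, we get $\sum_\Psi|\langle\alpha,\beta^\vee\rangle|\le2$ for every root $\alpha$. The roots outside $\pm\Psi$ thus fall into orbits under these reflections of the form
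\[
\{\alpha\},\qquad\{\alpha,\alpha+\beta\},\qquad\{\alpha,\alpha+\beta,\alpha+\beta',\alpha+\beta+\beta'\}\qquad(\beta,\beta'\in\Psi).
\]
Each orbit spans an $\ad e$-stable subspace, and the Cartan subalgebra together with the root spaces of $\pm\Psi$ spans a stable complement. In an orbit of the third kind, the image of $\ad e$ has basis $[e_\alpha,e]$ and $[e_{\alpha+\beta},e]$, and these two vectors involve disjoint sets of roots. In the other two kinds the image has dimension at most one. As $\gu$ is a sum of root spaces, $D$ is therefore spanned by vectors of the forms $[e_\alpha,e]$ with $\alpha\notin\pm\Psi$ and $e_\beta$ with $\beta\in\Psi$.

For the first kind, $e+c[e_\alpha,e]=\exp(c\ad e_\alpha)e\in A$, because $\gl$ is simply laced. For the second, $e+ce_\beta\in A$ when $c\ne-1$. Each spanning vector is thus tangent to a curve in $Z$.
\end{proof}

\section{Uniqueness of Minimal Reduction: The Complex Case}\label{sec:complex}

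In this section $\sO=\CC\ps t$ and $X=\g$.

\begin{proposition}\label{prop:complex}
For every $a\in L^\heartsuit\gc$, the set $\{\bO\mid a\in Y_\bO\}$ has a least element.
\end{proposition}

Call $\bO\in\uN$ \emph{accessible} if $E_\bO=j_{W_P}^WE_A$ for some parahoric subgroup $P$ for $G^\vee$ and some small orbit $A\subset\gp/\gp^+$. The proof has two steps.

\begin{itemize}
\item[\textbf{Step 1.}] If $\bO_1$ and $\bO_2$ are accessible, then $Y_{\bO_1}\cap Y_{\bO_2}$ is a union of sets $Y_{[w]}$. This follows from \eqref{eq:dual} and Proposition~\ref{prop:intersect}, applied to $G^\vee$.
\item[\textbf{Step 2.}] In types $F_4$, $E_6$, $E_7$ and $E_8$, every orbit is accessible, except possibly $\tilde A_1$ in $F_4$ and the two orbits $A_2+A_1<D_4(a_1)+A_1$ in $E_8$. This is Lemma~\ref{lem:accessible}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
The statement is Conjecture~\ref{conj}. It reduces to simple factors by \cite[\S3]{Yun21}, and it holds for $G_2$ by \cite{Yun21} and for the classical types by \cite{WWW26}. So let $G$ be of type F or E. Suppose that $\bO_1\neq\bO_2$ are both minimal in $\{\bO\mid a\in Y_\bO\}$. They are incomparable, so by Step~2 we may assume that $\bO_2$ is accessible.

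Let $\bO$ be any accessible orbit with $a\in Y_\bO$. By Step~1, $a\in Y_{[w]}\subset Y_\bO\cap Y_{\bO_2}$ for some $[w]$. By (F4), the orbit $\bO_{[w]}$ lies below $\bO$ and $\bO_2$, and $a\in Y_{\bO_{[w]}}$. Minimality gives $\bO_2=\bO_{[w]}\le\bO$.

Hence $\bO_1$ is not accessible, and it is one of $\tilde A_1$, $A_2+A_1$, $D_4(a_1)+A_1$. Let $\bO$ be respectively $A_1+\tilde A_1$, $A_2+2A_1$, $A_3+A_2$. This orbit is accessible, and $\overline\bO\setminus\bO=\overline{\bO_1}$ by the closure diagrams in \cite{Spa82}. So $a\in Y_\bO$, and $\bO_2\le\bO$ by the previous paragraph. Then either $\bO_2=\bO>\bO_1$ or $\bO_2\le\bO_1$, a contradiction.
\end{proof}

\subsection{Intersections of two parahoric subalgebras}

The next lemma is essentially in \cite{FKV20}. We prove it in the form we need.

\begin{lemma}\label{lem:iwahori}
Let $I_1,I_2$ be Iwahori subgroups, and let $\gi_1,\gi_2$ be the pronilpotent radicals of their Lie algebras. The closure of $\chi(\gi_1\cap\gi_2)\cap L^\heartsuit\gc$ in $L^\heartsuit\gc$ is $Y_{[w]}$ for some $[w]$.
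\end{lemma}

\begin{proof}
Some dense open subset $U\subset\gi_1\cap\gi_2$ maps into a single stratum $S$. We count dimensions modulo a high power of $t$. The Schubert cell $I_1\cdot I_2$ has dimension $\dim\gi_1/(\gi_1\cap\gi_2)$. So the set
\[
\{(g\cdot\gamma,\ g\cdot I_2)\mid g\in I_1,\ \gamma\in U\}
\]
has the same dimension as $\gi_1$. The fibers of its first projection lie in affine Springer fibers of dimension $\delta_S$. Thus $I_1\cdot U$ has codimension at most $\delta_S$ in $\gi_1$, and (F2) gives $\codim\chi(U)\le\delta_S$. By (F1), $S$ is shallow and $\chi(U)$ is dense in it.
\end{proof}

\begin{proposition}\label{prop:intersect}
If $A_1$ and $A_2$ are small, then $Y(P_1,A_1)\cap Y(P_2,A_2)$ is a union of sets $Y_{[w]}$.
\end{proposition}

\begin{proof}
Let $a$ lie in the intersection. After conjugating $(P_2,A_2)$, there is a single $\gamma$ with $\chi(\gamma)=a$ in both sets $\overline{A_i}+\gp_i^+$. The facets of $P_1$ and $P_2$ lie in a common apartment. Sorting the affine roots by their signs on the two facets gives
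\[
\gp_1\cap\gp_2=\gm\oplus\gu_1\oplus\gu_2\oplus(\gp_1^+\cap\gp_2^+),
\]
where $\gq_i=\gm\oplus\gu_i$ is a parabolic subalgebra of $\gl_i=\gp_i/\gp_i^+$. The image of $\gp_1\cap\gp_2$ in $\gl_1\times\gl_2$ is $\gh=\gq_1\times_\gm\gq_2$. The corresponding group $H=Q_1\times_MQ_2$ lies in the image of $P_1\cap P_2$.

Write the image of $\gamma$ as $(x+u_1,x+u_2)$, and let $A'=A_1'\times A_2'$ be its orbit in $\gl_1\times\gl_2$. Each $A_i'\subset\overline{A_i}$ is small. Let $Z_i$ be a component of $A_i'\cap(x+\gu_i)$ through $x+u_i$, and let $C$ be a component of $A'\cap\gh$ containing $M\cdot(Z_1\times Z_2)$. By Lemma~\ref{lem:small},
\begin{equation}\label{eq:half}
\dim C\ge\dim M\cdot x+\dim Z_1+\dim Z_2\ge\tfrac12\dim A'.
\end{equation}

Let $\sB$ be the flag variety of $\gl_1\times\gl_2$, and let $\gn_y$ be the nilradical attached to $y\in\sB$. By the Bruhat decompositions of $L_1$, $L_2$ and $M$, the group $H$ has finitely many orbits on $\sB$. The residue pairing induces invariant forms on $\gl_1$ and $\gl_2$ that agree on $\gm$, and $\gh$ is its own annihilator for their difference. Therefore
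\[
\Lambda=\{(v,y)\in\gh\times\sB\mid v\in\gn_y\}
\]
is the union of the conormal bundles of the $H$-orbits. Each of these has dimension $\dim\sB$.

Over $C$, the fibers of $\Lambda\to\gh$ are Springer fibers of dimension $\dim\sB-\frac12\dim A'$. By \eqref{eq:half}, the preimage of $C$ has a component of dimension at least $\dim\sB$ that dominates $C$. This component has the same closure as one of the conormal bundles. So for some $y$,
\[
\overline C=\overline{H\cdot(\gh\cap\gn_y)}.
\]
The point $y$ determines Iwahori subgroups $I_i\subset P_i$, and the preimage of $\gh\cap\gn_y$ in $\gp_1\cap\gp_2$ is $\gi_1\cap\gi_2$. Let $[w]$ be given by Lemma~\ref{lem:iwahori}. Since $\overline C\subset\overline{A_1}\times\overline{A_2}$, both closed sets $Y(P_i,A_i)$ contain $Y_{[w]}$. Since $\gamma$ lies in the closure of $(P_1\cap P_2)\cdot(\gi_1\cap\gi_2)$, we have $a\in Y_{[w]}$.
\end{proof}

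\subsection{Accessible orbits}

\begin{lemma}\label{lem:accessible}
In types $F_4$, $E_6$, $E_7$ and $E_8$, every orbit other than the three named in Step~2 is accessible.
\end{lemma}

\begin{proof}
Up to conjugacy, the algebras $\gp/\gp^+$ are the centralizers $\gl\subset\g^\vee$ of semisimple elements of $G^\vee$. Such a centralizer for a Levi subgroup of $G^\vee$ is also one for $G^\vee$: multiply the element by a generic element of the connected center of the Levi subgroup. Induction of orbits corresponds to truncated induction \cite{LS79}, and truncated induction is transitive. So an orbit induced from an accessible one is accessible.

It thus suffices to treat the rigid orbits in the simple factors of Levi subalgebras. These are listed in \cite[\S7.3]{CM93} and \cite{GE09}. Small orbits are accessible, with $\gl=\g^\vee$. Apart from the three excluded orbits, the remaining rigid orbits are those in the table below. Each row satisfies $E_\bO=j_{W_\gl}^WE_A$, where $A$ lies in the first factor of $\gl$.

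\begin{center}\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}[t]{llllr}
$\g$&$\bO$&$\gl$&$A$&$b$\\\hline
$C_2$&$[2,1^2]$&$D_2$&$0$&2\\
$C_3$&$[2,1^4]$&$D_3$&$0$&6\\
$B_3$&$[2^2,1^3]$&$C_2{+}C_1$&$0$&5\\
$D_4$&$[3,2^2,1]$&$D_2{+}D_2$&$0$&4\\
$D_5$&$[3,2^2,1^3]$&$D_3{+}D_2$&$0$&8\\
$D_6$&$[3,2^2,1^5]$&$D_4{+}D_2$&$0$&14\\
&$[3,2^4,1]$&$D_3{+}D_3$&$0$&12\\
$D_7$&$[3,2^2,1^7]$&$D_5{+}D_2$&$0$&22\\
&$[3,2^4,1^3]$&$D_4{+}D_3$&$0$&18\\
&$[3^3,2^2,1]$&$D_4{+}D_3$&$[2^2,1^4]$&13\\
$F_4$&$A_1$&$B_4$&$0$&16\\
&$A_1{+}\tilde A_1$&$C_3{+}A_1$&$0$&10\\
&$A_2{+}\tilde A_1$&$A_3{+}A_1$&$0$&7\\
&$\tilde A_2{+}A_1$&$A_2{+}A_2$&$0$&6\\
$E_6$&$3A_1$&$A_5{+}A_1$&$0$&16\\
&$2A_2{+}A_1$&$3A_2$&$0$&9
\end{tabular}\qquad
\begin{tabular}[t]{llllr}
$\g$&$\bO$&$\gl$&$A$&$b$\\\hline
$E_7$&$(3A_1)'$&$D_6{+}A_1$&$0$&31\\
&$4A_1$&$A_7$&$0$&28\\
&$A_2{+}2A_1$&$D_6{+}A_1$&$[2^2,1^8]$&22\\
&$2A_2{+}A_1$&$A_5{+}A_2$&$0$&18\\
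&$(A_3{+}A_1)'$&$D_6{+}A_1$&$[2^4,1^4]$&17\\
$E_8$&$3A_1$&$E_7{+}A_1$&$0$&64\\
&$4A_1$&$D_8$&$0$&56\\
&$A_2{+}2A_1$&$E_7{+}A_1$&$A_1$&47\\
&$A_2{+}3A_1$&$D_8$&$[2^2,1^{12}]$&43\\
&$2A_2{+}A_1$&$E_6{+}A_2$&$0$&39\\
&$A_3{+}A_1$&$E_7{+}A_1$&$2A_1$&38\\
&$2A_2{+}2A_1$&$A_8$&$0$&36\\
&$A_3{+}2A_1$&$D_8$&$[2^4,1^8]$&34\\
&$A_3{+}A_2{+}A_1$&$A_7{+}A_1$&$0$&29\\
&$2A_3$&$D_5{+}A_3$&$0$&26\\
&$A_4{+}A_3$&$2A_4$&$0$&20\\
&$A_5{+}A_1$&$A_5{+}A_2{+}A_1$&$0$&19\\
&$D_5(a_1){+}A_2$&$D_5{+}A_3$&$[2^2,1^6]$&19
\end{tabular}
\end{center}

\medskip
These equalities are values of Sommers' duality map, computed in \cite{Som01}. The input there is $\gl$ together with the distinguished orbit of $\gl$ that is Lusztig--Spaltenstein dual to $A$. The last column records $b(\bO)=b(A)$ as a check. In the exceptional types this number alone identifies $\bO$, unless $b=6$ in $F_4$ or $b\in\{19,20,26,36\}$ in $E_8$. Every $A$ in the table is small.
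\end{proof}

\section{Uniqueness of Minimal Reduction: Arbitrary Characteristic}\label{sec:general}

Now $\sO$ and $X$ are arbitrary. If $p>0$, let $V_0$ be the ring of Witt vectors of $k$ and put $\pi=p$. If $p=0$, let $V_0=k\ps\pi$. In both cases the fraction field $K_0$ of $V_0$ has characteristic zero. Cohen's structure theorem gives a surjection
\[
\varphi:R_0:=V_0\ps t\longrightarrow\sO,\qquad t\longmapsto\varpi,
\]
which is the identity on residue fields. Choose $c\in R_0$ with $\varphi(\pi)=\varpi\varphi(c)$. Then
\begin{equation}\label{eq:epsilon}
\epsilon:=\pi-tc\quad\text{satisfies}\quad\varphi(\epsilon)=0\quad\text{and}\quad\epsilon\equiv\pi\pmod t.
\end{equation}

A \emph{lift} of $\gamma\in X(F)$ is a preimage $\tilde\gamma\in X(R_0[1/t])$. We compute $\Sigma(\tilde\gamma)$ over $\overline{K_0}\ps t$, whose residue field has characteristic zero. We will prove three statements.

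\begin{itemize}
\item[\textbf{Step 1.}] If $\tilde\gamma$ is regular semisimple and $\Sigma(\tilde\gamma)\neq\emptyset$, then $\Sigma(\tilde\gamma)$ is upward closed and has a least element (Lemma~\ref{lem:char0}).
\item[\textbf{Step 2.}] If $\bO_1,\bO_2\in\Sigma(\gamma)$, then some regular semisimple lift has $\bO_1,\bO_2\in\Sigma(\tilde\gamma)$ (Proposition~\ref{prop:lift}).
\item[\textbf{Step 3.}] Every lift satisfies $\Sigma(\tilde\gamma)\subset\Sigma(\gamma)$ (Proposition~\ref{prop:specialize}).
\end{itemize}

\begin{proof}[Proof of Theorems~\ref{thm:pieces} and \ref{thm:orbits}(1)]
By the three steps, $\Sigma(\gamma)$ is upward closed, and any two of its elements have a common lower bound in it. It is finite and nonempty, so it has a least element $\bO_\gamma$.

Next, $\bO\le\bO'$ implies $X_{\le\bO}\subset X_{\le\bO'}$. To see this, lift a point of $X_\bO(k)$ to $x\in X_\bO(V_0)$. Over some finite extension $K/K_0$, with valuation ring $V$, we have $g^{-1}\cdot x\in X_{\bO'}(K)$ for some $g\in G(K)$. As $G(K)=G(V)B(K)$, we may take $g\in G(V)$ and then reduce to $k$.

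Let $e\in X_{\le\bO_\gamma}$ be a reduction of $\gamma$. If $X_{\le\bO}$ contains any reduction of $\gamma$, then $\bO\ge\bO_\gamma$, so $X_{\le\bO}\supset X_{\le\bO_\gamma}$. This shows that $e$ is in the piece of $\bO_\gamma$, and that this piece lies in the closure of each piece containing a reduction. Theorem~\ref{thm:orbits}(1) follows, because its hypothesis makes every piece an orbit (\S\ref{sub:pieces}).
\end{proof}

\subsection{Lifting two reductions}

Let $R$ be a local domain with a chosen nonzero nonunit $\tau$, which will be $t$ or $\varpi$. Put
\[
\sL_\bO(R):=\{x\in X(R)\mid x\bmod\tau\in X_\bO(R/\tau)\}.
\]
Since $G(\sO)\to G(k)$ is onto, $\bO\in\Sigma(\gamma)$ means that $\gamma\in G(F)\cdot\sL_\bO(\sO)$. Over a discrete valuation ring, $\sL_\bO$ is stable under the Iwahori subgroup $I$ determined by $B$.

\begin{lemma}\label{lem:char0}
Let $\Omega$ be an algebraically closed field of characteristic zero. If $\gamma\in X(\Omega\ls t)$ is topologically nilpotent and regular semisimple, then $\Sigma(\gamma)$ is upward closed and has a least element.
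\end{lemma}

\begin{proof}
An invariant form identifies $\g^*$ with $\g$. The logarithm identifies the topologically nilpotent elements of $G$ with those of $\g$. Both maps are equivariant and match the sets $\sL_\bO$, so we may take $X=\g$.

The coefficients of $\gamma$ lie in a countable algebraically closed subfield $\Omega'$. The condition $\bO\in\Sigma(\gamma)$ says that the closed ind-subscheme $\{gI\mid g^{-1}\cdot\gamma\in\sL_\bO\}$ of the affine flag variety over $\Omega'$ is nonempty. It is therefore insensitive to extension of algebraically closed fields. Embed $\Omega'$ in $\CC$ and apply Proposition~\ref{prop:complex}.
\end{proof}

We use one coordinate for each root, together with a toral coordinate. For $\g$ and $\g^*$ they come from the weight decomposition. For $G$ they are the coordinates of the big cell $\prod_{\alpha<0}U_\alpha\times T\times\prod_{\alpha>0}U_\alpha$, with a fixed order of the factors. Given integers $(n_\alpha)_{\alpha\in\Phi}$, the \emph{box} over $R$ with these exponents consists of the points whose $\alpha$-coordinate is in $\tau^{n_\alpha}R$ and whose toral coordinate is integral and trivial modulo $\tau$. The intersection of two boxes is the box whose exponents are the maxima of theirs.

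\begin{lemma}\label{lem:box}
\begin{enumerate}
\item For a cocharacter $\lambda$ of $T$ and $w\in W$, the set $\lambda(\tau)\dot w\cdot\sL_\bO(R)$ is a box, and its exponents do not depend on $R$.
\item Every point of a box over $\sO$ has a regular semisimple lift in the box over $R_0$ with the same exponents.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exponent is $\langle\alpha,\lambda\rangle$ for $\alpha\in w\Phi_\bO$, and $\langle\alpha,\lambda\rangle+1$ otherwise. This is clear for $\g$ and $\g^*$. For $X=G$, the unipotent group $\dot w\cdot X_\bO$ is the product of its root subgroups in any order, so it is a coordinate subscheme of the big cell. Since $R$ is local, an $R$-point whose reduction is in the big cell is itself in the big cell. Conjugation by $\lambda(\tau)$ then rescales the coordinates.

(2) Lift each coordinate separately. Since $\ker\varphi\ne0$, there are infinitely many choices for each one. The lifts are therefore Zariski dense in $X$ over $K_0\ls t$, and one of them is regular semisimple.
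\end{proof}

\begin{proposition}\label{prop:lift}
If $\bO_1,\bO_2\in\Sigma(\gamma)$, then $\gamma$ has a regular semisimple lift $\tilde\gamma$ with $\bO_1,\bO_2\in\Sigma(\tilde\gamma)$.
\end{proposition}

\begin{proof}
The group $G(F)$ is generated by $T(F)$ and the root subgroups, so $G(R_0[1/t])\to G(F)$ is onto. Hence we may replace $\gamma$ by a conjugate. By the decomposition $G(F)=\bigcup I\lambda(\varpi)\dot wI$, we may assume
\[
\gamma\in\sL_{\bO_1}(\sO)\cap\lambda(\varpi)\dot w\cdot\sL_{\bO_2}(\sO).
\]
This set is a box. Lemma~\ref{lem:box} gives a regular semisimple lift in $\sL_{\bO_1}(R_0)\cap\lambda(t)\dot w\cdot\sL_{\bO_2}(R_0)$.
\end{proof}

\subsection{Specializing a reduction}

A reduction of $\tilde\gamma$ may be defined only over a ramified extension $V$ of $V_0$. In mixed characteristic, $\varphi$ need not extend to $V\ps t$ without enlarging $\sO$. We replace $V\ps t$ by a ring to which it does extend.

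\begin{lemma}\label{lem:ring}
Let $K/K_0$ be a finite extension with valuation ring $V$. There is a ring $R$ with $R_0\subset R\subset K\ps t$ such that:
\begin{enumerate}
\item $R[1/t]\cap K\ps t=R$ and $R/tR=V$;
\item $\varphi$ extends to a homomorphism $R\to\sO$;
\item $G(K\ls t)=G(R[1/t])\,I$, where $I\subset G(K\ps t)$ is the Iwahori subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
As $k$ is algebraically closed, $K/K_0$ is totally ramified. So $V=V_0[z]$, where $z$ is a root of an Eisenstein polynomial $Z^n+\pi q(Z)$ with $q\in V_0[Z]$ of degree less than $n$. Consider
\[
f(Z)=Z^n+\epsilon\,q(Z)\in R_0[Z].
\]
By \eqref{eq:epsilon}, $z$ is a simple root of $f$ modulo $t$. Hensel's lemma lifts it to a root $\tilde z\in K\ps t$ of $f$. Put $R=R_0[\tilde z]$. The elements $1,\tilde z,\dots,\tilde z^{n-1}$ form a basis of $K\ps t$ over $K_0\ps t$, and also of $R$ over $R_0$. This gives (1), and it shows that $R=R_0[Z]/(f)$. Since $\varphi(f)=Z^n$, sending $\tilde z$ to $0$ gives (2).

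For (3), let $g\in I\dot xI$ with $x$ in the extended affine Weyl group, and use induction on the length of $x$. If the length is zero, then $g\in\dot xI$, and we can take $\dot x\in G(\ZZ[t^{\pm1}])$.

Otherwise $g=g_1g_2$, where $g_2$ has smaller length and $g_1$ lies in the parahoric subgroup $P\supset I$ of a simple affine root $\alpha+m$. For $r\in R$, the root elements $u_\alpha(rt^m)$ and $u_{-\alpha}(rt^{-m})$ lie in $P\cap G(R[1/t])$. They act on $P/I=\mathbb P^1(K)$ by the elementary matrices with entry $r\bmod t\in V$. These matrices generate $\mathrm{SL}_2(V)$, which is transitive on $\mathbb P^1(K)=\mathbb P^1(V)$. So $g_1=g_1'i$ with $g_1'\in G(R[1/t])$ and $i\in I$. Now apply the induction hypothesis to $ig_2$.
\end{proof}

\begin{proposition}\label{prop:specialize}
If $\tilde\gamma$ is a lift of $\gamma$, then $\Sigma(\tilde\gamma)\subset\Sigma(\gamma)$.
\end{proposition}

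\begin{proof}
Suppose $g^{-1}\cdot\tilde\gamma\in\sL_\bO(\overline{K_0}\ps t)$. This condition depends only on the point $gI$ of a Schubert cell. So we may take $g\in G(K\ls t)$ with $K/K_0$ finite, and then $g\in G(R[1/t])$ by Lemma~\ref{lem:ring}(3). Since $X$ is affine, part (1) of that lemma shows that $g^{-1}\cdot\tilde\gamma\in X(R)$. Its reduction modulo $t$ lies in $X(V)\cap X_\bO(K)=X_\bO(V)$. Applying $\varphi:R\to\sO$ gives $\varphi(g)^{-1}\cdot\gamma\in\sL_\bO(\sO)$.
\end{proof}

\subsection{Computation from the characteristic polynomial}

Let $G$ and $\gamma$ be as in Theorem~\ref{thm:classical}. Write $f(x)=\det(x-\gamma)=\sum_ia_ix^{N-i}$.

\begin{definition}\label{def:compatible}
Let $\mathbf d=[d_1\ge d_2\ge\cdots]$ be the partition of a nilpotent orbit of $G$. Put $s_j=d_1+\dots+d_j$ and $d_0=\infty$. We call $\mathbf d$ \emph{compatible} with $f$ if the following hold.
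\begin{enumerate}
\item[(N)] $a_i\in\varpi^j\sO$ whenever $i>s_{j-1}$.
\item[(S)] If $G=\mathrm{SO}_N$, then for each block $d_m>d_{m+1}=\dots=d_n>d_{n+1}$ with $m$ and $d_n$ even, the polynomial $\sum_{j=m}^n\varpi^{-j}a_{s_j}x^{n-j}$ reduces to a square in $k[x]$.
\end{enumerate}
\end{definition}

Condition (N) is the Newton polygon inequality, and (S) is the condition of Spaltenstein \cite[Proposition 6.4]{Spa88}, called admissibility in \cite{WWW26}. Over $\CC\ps t$, they hold whenever $\gamma$ has a reduction of type $\mathbf d$. Being closed conditions, they also hold when $\gamma$ has a reduction in the closure of such an orbit. By \cite[\S\S3--4]{WWW26}, the Jordan type of $\RT_{\min}(\gamma)$ is then the least compatible partition. These facts pass to $\overline{K_0}\ps t$ as in Lemma~\ref{lem:char0}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Conjugate $\gamma$ into $\sL_{\bO_\gamma}(\sO)$ and lift it to $\sL_{\bO_\gamma}(R_0)$. The partition of $\bO_\gamma$ is compatible with the characteristic polynomial of the lift. By Gauss's lemma, a polynomial over $V_0$ that is a square over $\overline{K_0}$ reduces to a square over $k$. So this partition is compatible with $f$.

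Now let $\mathbf d$ be any partition compatible with $f$. We lift $f$ so as to keep $\mathbf d$ compatible. For $s_{j-1}<i\le s_j$, write $a_i=\varpi^jc_i$ and take $\tilde a_i=t^j\tilde c_i$, where $\varphi(\tilde c_i)=c_i$. Outside type A we keep $\tilde a_i=0$ for odd $i$. By adding multiples of $\epsilon$, we can make the constant term of $\tilde c_i$ any prescribed lift to $V_0$ of the residue of $c_i$.

Choose square roots in $k[x]$ of the polynomials in (S), taking the monic one if $m=0$. The polynomials of two adjacent blocks share an end coefficient. Choosing signs in succession, we make their square roots share the corresponding coefficient too. Lift the square roots to $V_0[x]$, keeping these properties, and use their squares to prescribe the constant terms.

In type D we must also lift the Pfaffian, which we normalize so that its square is $a_N$. Here $\mathbf d$ has an even number $2l$ of parts, and the Pfaffian is $\varpi^lc'$ with $c'^2=c_N$. If the constant term of $\tilde c_N$ has been prescribed, it is a square $\rho^2$, and we lift $c'$ with constant term $\pm\rho$. Otherwise we lift $c'$ arbitrarily. We take $\tilde c_N$ to be the square of this lift.

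The adjoint quotient has a section, given by companion matrices for $\mathrm{GL}_N$ and by the Kostant section over $\ZZ[1/2]$ in the other cases \cite{Ric17}. It produces $\tilde\gamma\in\g(R_0)$ with the lifted invariants. This element is topologically nilpotent and regular semisimple, and the partition of $\bO_{\tilde\gamma}$ is at most $\mathbf d$. The transporter from $\varphi(\tilde\gamma)$ to $\gamma$ is a torsor under a torus. It has an $F$-point, because $F$ is a $C_1$ field by Lang's theorem. Proposition~\ref{prop:specialize} now gives $\bO_\gamma\le\bO_{\tilde\gamma}$.
\end{proof}

\section{Failure of Uniqueness: The Anomalous Cases}\label{sec:fail}

In this section $X=\g$. We look for elements with no \emph{least} reduction, that is, no reduction lying in the orbit closure of every other one. As there are finitely many orbits, such an element has at least two minimal reduction types.

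Suppose $\gamma$ lies in $\gm(F)$ for a Levi subgroup $M$. By the Iwasawa decomposition, each reduction of $\gamma$ is conjugate to an element of a parabolic subalgebra whose Levi component is an $M$-reduction of $\gamma$. Hence
\begin{equation}\label{eq:levi}
\text{the orbit closure of each reduction of $\gamma$ contains an $M$-reduction of $\gamma$.}
\end{equation}
In particular, we may assume that $\Phi$ is irreducible.

\subsection{Cyclic elements}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. Let $m_i$ be the marks, so that $m_0=1$ and $\sum m_i\alpha_i=0$, and let $h=\sum m_i$. For $0<d<h$, consider the following version of Kostant's cyclic element:
\[
\gamma_d=\varpi^de_{\alpha_0}+e_{\alpha_1}+\dots+e_{\alpha_r}.
\]
As in \cite{JY23}, call $J\subset\{0,\dots,r\}$ \emph{$d$-allowable} if $J=\{i\mid n_i=0\}$ for some integers $n_i\ge0$ with $\sum m_in_i=d$. Put $e_J=\sum_{i\in J}e_{\alpha_i}$, and let $\bO_J$ be the orbit of this sum over $\CC$.

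A $W$-conjugate of the Dynkin cocharacter of $\bO_J$ takes the value $2$ on $J$, so $e_J\in X_{\le\bO_J}$. Conversely,
\begin{equation}\label{eq:eJ}
0\notin J\ \text{ and }\ e_J\in X_{\le\bO}\quad\Longrightarrow\quad\bO_J\le\bO.
\end{equation}
Indeed, some $B(k)$-conjugate of $e_J$ lies in some $\dot w\cdot X_\bO$. Its coordinates at the simple roots in $J$ are nonzero, so these roots lie in $w\Phi_\bO$. This last condition does not involve the field.

Put $\nu=d/h$, and give $\varpi^ne_\alpha$ the weight $n+\nu\langle\alpha,\rho^\vee\rangle$. The vectors of weight at least $\nu$, together with $\varpi\gt(\sO)$, span a box $\g_{\ge\nu}$ containing $\gamma_d$. This is a Moy--Prasad lattice for the parahoric subgroup $P$ generated by $T(\sO)$ and the root elements of nonnegative weight. Put $h'=h/\gcd(d,h)$. The \emph{leading term} of an element of $\g_{\ge\nu}$, meaning its part of weight $\nu$, lies in
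\[
\mathfrak v=\bigoplus_{\langle\alpha,\rho^\vee\rangle\equiv1\bmod h'}\g_\alpha.
\]
The group $P$ acts on leading terms through the reductive group $L\supset T$ whose roots are those of height divisible by $h'$.

\begin{lemma}\label{lem:cyclic}
Let $\gamma$ be congruent to $\gamma_d$ modulo a sufficiently high power of $\varpi$.
\begin{enumerate}
\item If $\gcd(d,h)=1$ or $\Phi$ has type $E_8$, then $e_J$ is a reduction of $\gamma$ for every $d$-allowable $J$.
\item If $\gcd(d,h)=1$, the orbit closure of every reduction of $\gamma$ contains $e_J$ for some $d$-allowable $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lambda$ be the coweight with $\langle\alpha_i,\lambda\rangle=n_i$ for $i\ge1$. Then $\lambda(\varpi)\cdot\gamma_d=\sum_{i\ge0}\varpi^{n_i}e_{\alpha_i}$ reduces to $e_J$. In type $E_8$, $\lambda$ is in the coroot lattice. If $\gcd(d,h)=1$, then $d$ is prime to the index of connection. So one of the symmetries $\lambda\mapsto w\lambda+d\omega$ of the $d$-fold dilated alcove, with $\omega$ zero or minuscule, moves $\lambda$ into the coroot lattice. This replaces $J$ by a $W$-conjugate.

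(2) Here $L=T$, and $\mathfrak v$ has basis $e_{\alpha_0},\dots,e_{\alpha_r}$. Since $G(F)=\bigcup G(\sO)\lambda(\varpi)P$, it suffices to consider an integral element $\lambda(\varpi)\cdot\gamma'$ with $\gamma'\in P\cdot\gamma$. All coordinates of the leading term of $\gamma'$ are nonzero. Hence the integers $n_0=d+\langle\alpha_0,\lambda\rangle$ and $n_i=\langle\alpha_i,\lambda\rangle$ are nonnegative, and they define an allowable $J$. Up to $T$-conjugacy, the reduction is $e_J$ plus terms of larger weight for $\nu\rho^\vee-\lambda$. Orbits are stable under scaling, so the orbit closure contains $e_J$.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}(2)]
In each case we choose a Levi subgroup $M$ and an integer $d$. We let $\gamma\in\gm(\sO)$ be any element close enough to the cyclic element $\gamma_d$ of $M$. These elements are Zariski dense in $\gm$, which gives the assertion on regular semisimplicity. In Cases 1--3, $d$ is prime to the Coxeter number of $M$. By \eqref{eq:levi} and Lemma~\ref{lem:cyclic}, a least reduction would then be conjugate to $e_J$ for an allowable $J$.

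\medskip\noindent
\textbf{Case 1: $B_n$, $C_n$, $F_4$ with $p=2$, and $G_2$ with $p=3$.}
Take $M=G$ and $d=h-1$. Every singleton is allowable and the empty set is not. So long and short root vectors are both reductions, and $0$ is not one.

In these characteristics, the structure constants for adding a positive root to the highest short root vanish in $k$. Hence the root lines of the highest long root and of the highest short root are both $B$-stable. The orbit closure of a root vector is therefore its orbit together with $0$. The two orbits are distinct by the Bruhat decomposition, since $W$ preserves root lengths. Both are minimal.

\medskip\noindent
\textbf{Case 2: $D_n$ with $n\ge6$, and $E_7$, with $p=2$.}
Take $M$ of type $D_6$ and $d=3$. An allowable $J$ either contains a subdiagram $A_4$, or has type $A_{5-m}+D_m$ with $m\in\{2,3,4\}$. In the latter case write $e_m$ for $e_J$.

In characteristic $2$, the sum $e$ of the simple root vectors of $\mathfrak{so}_{2m}$ acts on a hyperbolic basis by
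\[
v_{-1}\mapsto\cdots\mapsto v_{-(m-1)}\mapsto v_m+v_{-m}\mapsto0,\qquad v_m\mapsto v_{m-1}\mapsto\cdots\mapsto v_1\mapsto0.
\]
So $e$ has Jordan type $[m,m]$, and the quadratic form $q$ is nonzero on the image of $e^{m-1}$. Thus $e_m$ has blocks of sizes $m,m,6-m,6-m$ on the vector representation of $D_6$.

Let $G$ have type $D_n$. On the vector representation, only $e_3$ among the candidates has cube zero, so a least reduction would be conjugate to $e_3$. But $q\circ e_2^2=0$ and $q\circ e_3^2\ne0$. Hence $e_3$ is not in the orbit closure of $e_2$.

Let $G$ have type $E_7$. The $56$-dimensional representation of the simply connected form restricts to $D_6$ as two vector representations and one half-spin representation. Under $A_{5-m}+D_m$, the latter is
\[
(\Lambda^{\mathrm{even}}k^{6-m}\otimes S^+)\oplus(\Lambda^{\mathrm{odd}}k^{6-m}\otimes S^-).
\]
Here the half-spin representations $S^\pm$ of $D_m$ have Jordan types $[2]$, $[4]$, $[4,4]$ for $m=2,3,4$. In characteristic $2$ we have $\Lambda^2[4]=[3,3]$, $[3]\otimes[2]=[4,2]$, and $[4]\otimes[j]=[4^j]$ for $j\le4$. So the Jordan types of $e_2,e_3,e_4$ in dimension $56$ are
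\[
[4^{10},2^8],\qquad[4^8,3^8],\qquad[4^{12},2^4].
\]
The other candidates have a block of size at least $5$. The first two partitions are incomparable, and no candidate has a type dominated by both. So there is no least reduction.

\medskip\noindent
\textbf{Case 3: $E_8$ with $p=2$.}
Take $M=G$ and $d=7$. Name the nodes by their marks. The affine diagram is the chain $1,2,3,4,5,6,4',2'$, with $3'$ attached to $6$. Removing $\{1,6\}$ gives an allowable set of type $A_4+A_2+A_1$. Removing $\{1,4,2'\}$ gives an allowable set $J'$ of type $D_4+A_2$.

We check that $J'$ is the only allowable set with no subdiagram $A_4$. If $6$ is removed, the chain $2,3,4,5$ survives. If $5$ is removed, only one more node can be, so one of the chains $1,2,3,4$ and $3',6,4',2'$ survives. If $4,5,6$ all stay, we must remove $3$, $4'$ and $3'$, whose marks sum to more than $7$. So we remove $4$ and keep $5,6$. The chain $5,6,4',2'$ then forces the removal of $2'$, and the total $7$ forces that of $1$.

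Let $e^{[4]}$ denote the twice iterated restricted square. By the Jordan types in Case~2, $e_{J'}^{[4]}=0$, while $e_J^{[4]}\ne0$ if $J$ contains $A_4$. A least reduction would therefore be conjugate to $e_{J'}$. By \eqref{eq:eJ}, this would give $D_4+A_2\le A_4+A_2+A_1$ in $\uN$. That is false, since these orbits have dimensions $198$ and $196$.

\medskip\noindent
\textbf{Case 4: $E_8$ with $p=3$.}
Take $M=G$ and $d=4$, so that $\nu=2/15$ and the roots of $L$ have height $\pm15$. We first show that
\begin{equation}\label{eq:twelve}
b(\bO)\le12\quad\text{for every }\bO\in\Sigma(\gamma).
\end{equation}

The leading term $v=\sum_{i\ge0}e_{\alpha_i}$ of $\gamma$ is $L$-semistable. Otherwise, consider its optimal destabilizing parabolic subgroup \cite{Kem78}. The element $\sigma=\rho^\vee(-1)$ sends $v$ to $-v$, so it normalizes this subgroup and hence lies in it. As $p\neq2$, $\sigma$ is regular semisimple in $L$, so the subgroup contains $T$. Then a cocharacter of $T$ destabilizes $v$, which contradicts $\sum m_i\alpha_i=0$.

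Let $\bO\in\Sigma(\gamma)$. Some $P$-conjugate of $\gamma$ lies in a box $\g_{\ge\nu}\cap\lambda(\varpi)\dot w\cdot\sL_\bO(\sO)$. Lift it to a regular semisimple $\tilde\gamma$ by Lemma~\ref{lem:box}. The leading term of $\tilde\gamma$ is semistable, because unstable vectors specialize to unstable vectors. In characteristic zero, a semistable vector of $\mathfrak v$ is not nilpotent \cite{Vin76}. So the diagonalization of $\tilde\gamma$ begins with $t^{2/15}s$ for some $s\ne0$ in $\gt$.

Let $[w']$ be the type of $\tilde\gamma$. Then $s$ is an eigenvector of $w'$ with eigenvalue of order $15$. The characteristic polynomial of $w'$ is therefore the fifteenth cyclotomic polynomial, which has degree $8$ and is irreducible over $\mathbb Q$. Hence $\gt^{w'}=0$ and no root vanishes on $s$. By (F1),
\[
\dim\Fl_{\tilde\gamma}=\tfrac12\bigl(240\cdot\tfrac2{15}-8\bigr)=12.
\]
This fiber contains the Springer fiber of an element of $\overline\bO$, which proves \eqref{eq:twelve}.

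Removing the node $4$ gives an allowable set of type $D_5+A_3$. Its complex orbit has partition $[9,5,1,1]$ in $D_8$, so it is $D_7(a_2)$. This orbit has dimension $216$ and $b=12$, so $\bO_\gamma=D_7(a_2)$ by \eqref{eq:twelve}. Removing $\{1,3'\}$ gives an allowable set $J$ of Levi type $A_7$. By \eqref{eq:eJ}, the reduction $e_J$ lies in the piece of $A_7$.

By \S\ref{sub:pieces}, the orbit of $e_J$ has dimension $216$ and its piece has dimension $218$. This accounts for the one extra orbit, so the piece of $D_7(a_2)$ is a single orbit, also of dimension $216$. It cannot lie in the closure of the orbit of $e_J$. A least reduction would lie in the piece of $\bO_\gamma$ by Theorem~\ref{thm:pieces}, so none exists. This exhausts the list \eqref{eq:list}.
\end{proof}

\end{document}
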